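\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}^1}
\newcommand{\h}{\mathfrak{h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Spanning the cubulation of a space with walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many rounds of medians it takes for a space with walls of dimension $d$ to span its cubulation: exactly for all large $d$, and to within one round for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Spaces with walls go back to Haglund and Paulin \cite{HP98}. Building on a construction of Sageev \cite{Sag95}, Nica \cite{Nic04} and Chatterji and Niblo \cite{CN05} attached a CAT(0) cube complex to every such space $X$. Nica's theorem gives an embedding $\sigma$ of $X$ in the 1--skeleton $\C(X)$, which is a median graph, and it asserts that $\sigma(X)$ spans: every vertex is an iterated median of points of $\sigma(X)$. In this note we prove a sharp quantitative form of that theorem. For a subset $A$ of a median algebra, put
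\[
A_0=A,\qquad A_{n+1}=\{m(x,y,z):x,y,z\in A_n\},
\]
so that $A_n$ is what $n$ \emph{rounds} of medians produce. We ask how many rounds are needed when $X$ has dimension $d$, the dimension being the largest number of pairwise crossing walls.

That some bound in terms of $d$ exists is known, for all median algebras of rank $d$; see Fioravanti \cite[\S4]{Fio24} and Bowditch \cite[\S8]{Bow}. Sharp results have been confined, as far as we know, to special algebras. Bandelt and van de Vel \cite{BV99} call the number of rounds the \emph{median stabilization degree}. They compute it for the $d$--cube, where it grows like $\log_{3/2}d$, and they estimate it for $\R^d$ to within one or two units. The study of $\R^d$ is continued in \cite{vdV99}. In these examples one can divide the $d$ coordinates into three groups and argue by induction. A general cubulation has no such coordinates: the crossing graph of the walls at a vertex can be any graph with clique number at most $d$.

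Our argument has two steps:
\[
\begin{CD}
\textrm{ vertex of }\C(X)\ @>>> \textrm{ system of sets of size at most }d\ @>>> \textrm{ empty set}
\end{CD}
\]
The first is a routine translation. In the second we produce the empty set from the system in as few rounds as possible. To state the outcome, let
\[
(p_n)_{n\geq 0}=1,\,2,\,3,\,6,\,9,\,13,\,19,\,28,\,42,\dots,\qquad p_{n+1}=\lfloor 3p_n/2\rfloor\ \textrm{ for }n\geq 3,
\]
and let $g(d)$ be the least $n$ with $d\leq p_n$. Thus $g(d)=\log_{3/2}d+O(1)$.

\begin{thmn}
There is an absolute constant $d_0$ with the following property. If $X$ is a space with walls of dimension at most $d$, where $d\geq1$, then $\sigma(X)$ spans $\C(X)$ in $g(d)+1$ rounds, and in $g(d)$ rounds if $d\geq d_0$. The same bounds hold for the subalgebra generated by any subset of a median algebra of rank at most $d$. For every $d$, some finite $X$ of dimension at most $d$ needs at least $g(d)$ rounds.
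\end{thmn}

For $d\geq5$ the $d$--cube can already require $g(d)$ rounds. So in high dimensions no cubulation is harder to span than a single cube. Some threshold is necessary, since the extra round is needed for $d=1$ and $d=2$. Our $d_0$ comes from Ramsey's theorem and we do not estimate it. For the finitely many $d$ with $3\leq d<d_0$, we leave open which of $g(d)$ and $g(d)+1$ is optimal.

Section 2 contains the translation and the lower bound. Section 3 treats grids and deduces the bound $g(d)+1$. The extra round is removed in Section 4.

One point concerning \cite{vdV99} needs comment. The degree of $\{-1,0,1\}^d$ for $d\geq5$ is obtained there from a computer calculation, which gives the value $2$ for $\{-1,0,1\}^4$. With rounds counted as above, however, the ten points of Example~\ref{lower} need three rounds. We therefore do not rely on \cite{vdV99}. Section 3 gives a proof by hand, starting from dimension six, that the degree of $\R^d$ is $g(d)$.

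\section{Spaces with walls and set systems}

\noindent We use the terminology of \cite{Nic04}, and the following results from that paper. The vertices of $\C(X)$ are the almost principal ultrafilters of halfspaces of $X$. Taking preimages under $\sigma$ is a bijection from the halfspaces of $\C(X)$ to those of $X$ (Prop.~4.6). The distance between two vertices is the number of walls separating them (Cor.~4.7). The set $\sigma(X)$ generates $\C(X)$ as a median algebra (Prop.~4.9). If $M$ is a discrete median algebra, then $\sigma\colon M\to\C(M)$ is an isomorphism (Cor.~4.10).

Two walls \emph{cross} if all four intersections of their halfspaces are nonempty. The \emph{rank} of a median algebra is the largest number of pairwise crossing walls. It is also the largest $r$ for which $\{0,1\}^r$ embeds as a subalgebra \cite[Prop.~6.2]{Bow13}, so it does not increase on passing to subalgebras. Finitely generated median algebras are finite. The next fact is standard as well.

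\begin{lem}\label{two}
If $A$ generates the median algebra $M$, then any two halfspaces of $M$ that meet have a common point in $A$.
\end{lem}

\begin{proof}
The union of the two complementary halfspaces is a subalgebra, because among any three of its points two lie in the same halfspace. It is a proper subalgebra, so it does not contain $A$.
\end{proof}

Hence restriction to $A$ preserves and reflects both inclusion of halfspaces and crossing of walls. In particular, the rank of $\C(X)$ is the dimension of $X$. Also, a generating set $A$ of a finite median algebra $M$, with the restricted walls, is a space with walls for which $\sigma\colon A\to\C(A)$ is the inclusion of $A$ in $M$.

Subsets of a set will always be combined by the boolean median: $m(F,F',F'')$ consists of the points that lie in at least two of $F,F',F''$. A set \emph{avoids} another if the two are disjoint.

\begin{defn}
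A \emph{system} on a set $V$ is a family $\F$ of subsets of $V$ such that every set of at most two points is avoided by a member of $\F$. Two distinct points are \emph{compatible} if some member of $\F$ contains both. The system has \emph{rank at most $d$} if no $d+1$ points are pairwise compatible.
\end{defn}

As before, $\F_n$ denotes the result of $n$ rounds; note that $\F_n\subseteq\F_{n+1}$. Two points of $m(F,F',F'')$ lie together in one of $F,F',F''$. So the points of a member of $\F_n$ are pairwise compatible, and if the rank is at most $d$ then there are at most $d$ of them.

\begin{prop}\label{translate}
Suppose that $\emptyset\in\F_n$ for every system $\F$ of rank at most $d$. Then every subset $A$ of a median algebra of rank at most $d$ generates its subalgebra in $n$ rounds. In particular, $\sigma(X)_n=\C(X)$ whenever $X$ has dimension at most $d$.
\end{prop}

\begin{proof}
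Let $z$ lie in the subalgebra generated by $A$. To show that $z\in A_n$ we may assume that $A$ is finite, so that this subalgebra is a median graph. Let $V$ be the set of its halfspaces that contain a neighbor of $z$ but not $z$, and put $F(x)=\{\h\in V:x\in\h\}$. The map $F$ preserves medians, and $F(A)$ is a system by Lemma~\ref{two}.

Each neighbor of $z$ lies in just one element of $V$. So the walls of two compatible elements of $V$ cross, and $F(A)$ has rank at most $d$. Thus $F(x)=\emptyset$ for some $x\in A_n$. Then $x=z$, for otherwise the first edge of a geodesic from $z$ to $x$ would give an element of $F(x)$.
\end{proof}

Our basic tool is the threefold splitting that governs the cube; compare \cite{BV99}. Put
\[
k_0=2,\qquad k_{i+1}=k_i+\lfloor k_i/2\rfloor .
\]
This is the sequence $2,3,4,6,9,13,\dots$. We have $p_i\leq k_i$, with equality for $i\geq3$, and $\frac43k_i\leq k_{i+1}\leq\frac32k_i$.

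\begin{lem}\label{split}
Let $a_1,a_2,a_3\geq0$ be integers. Let $B$ be a set with $|B|\leq\frac12(a_1+a_2+a_3)$ and $|B|\leq a_p+a_q$ for all $p\neq q$. Then there are subsets $B_1,B_2,B_3$ with $|B_p|\leq a_p$ such that each point of $B$ lies in exactly two of them.
\end{lem}

\begin{proof}
The hypotheses give $\sum_p\max(|B|-a_p,0)\leq|B|$. Partition $B$ into three parts of sizes at least $|B|-a_p$, and take their complements.
\end{proof}

\begin{lem}\label{avoid}
In any system, every set of at most $k_i$ points is avoided by a member of $\F_i$.
\end{lem}

\begin{proof}
This holds for $i=0$ by definition. Split a set $B$ of at most $k_{i+1}$ points as in Lemma~\ref{split}, with $a_1=a_2=a_3=k_i$. The median of three sets avoiding $B_1,B_2,B_3$ respectively avoids $B$.
\end{proof}

\begin{ex}\label{lower}
Let $d\geq2$. Let $A\subseteq\{-1,0,1\}^d$ consist of the vectors obtained from $(1,\dots,1)$ by changing either two entries to $-1$ or one entry to $0$. The vectors of the first kind generate $u=(-1,\dots,-1)$, by Lemma~\ref{avoid}. Since $m(x,y,u)$ is the coordinatewise minimum of $x$ and $y$, the set $A$ generates $0$.

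Suppose that $0\in A_n$. By induction, an element of $A_n$ has at most $k_n$ nonpositive entries, so $d\leq k_n$. Next, write $0$ as an iterated median of $3^n$ elements of $A$. In each coordinate, at least $2^n$ of them are nonpositive and at least one is zero. Give the entries $1,-1,0$ the weights $0,1,2$. Every element of $A$ has total weight $2$, so
\[
d(2^n+1)\leq2\cdot3^n.
\]
For $n=0,1,2$ this gives $d\leq1,2,3$ respectively. Thus $d\leq p_n$ in all cases, and $A$ needs at least $g(d)$ rounds.
\end{ex}

\section{Grids}

\noindent A \emph{pattern} on a set $J$ of coordinates is an element $w\in\{-1,1\}^J$. A vector $x\in\{-1,0,1\}^d$ \emph{fits} $w$ if $x(j)\in\{w(j),0\}$ for all $j\in J$. If three vectors fit three patterns on $J$, then their median fits the median pattern. Note also that $m(0,a,b)=0$ exactly when $ab\leq0$.

\begin{prop}\label{grid}
Let $A\subseteq\{-1,0,1\}^d$. Suppose that for each $i$ there is $z_i\in A$ with $z_i(i)=0$, and that every pattern on at most two coordinates is fitted by an element of $A$. If $d\leq p_n$, then $0\in A_n$.
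\end{prop}

The hypothesis says that the sets $\{(i,x(i)):x(i)\neq0\}$, for $x\in A$, form a system on $\{1,\dots,d\}\times\{-1,1\}$. It is preserved when coordinates are forgotten, or when zero coordinates are added. By Lemma~\ref{avoid}, every pattern on three coordinates is fitted by an element of $A_1$. For each pair $I=\{i,j\}$ we fix an element $Z_I=Z_{ij}\in A_1$ that vanishes on $I$. For instance we may take $m(z_i,z_j,y)$, where $y\in A$ satisfies $y(i)z_j(i)\leq0$ and $y(j)z_i(j)\leq0$.

The difficulty in Proposition~\ref{grid} is the jump from $p_2=3$ to $p_3=6$. It comes from the rigidity of a failure in dimension four.

\begin{lem}\label{four}
Let $A$ satisfy the hypothesis above, with $d=4$, and suppose that $0\notin A_2$. Then there is a pattern $w\in\{-1,1\}^4$, fitted by no element of $A_1$, such that each $Z_I$ equals $-w$ outside $I$.
\end{lem}

\begin{proof}
Regard the patterns on all four coordinates as the vertices of a $4$--cube. Call one \emph{basic} if an element of $A$ fits it, and \emph{missing} if no element of $A_1$ does. We use two observations.

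(a) Let $Z,Z'\in A_1$ vanish on complementary pairs. Then they fit a common pattern, and the opposite of any such pattern is missing. Indeed, if $y\in A_1$ fitted the opposite, then $m(Z,Z',y)=0$.

(b) A missing pattern $w$ has at most one basic neighbor. Indeed, suppose that two basic neighbors differ from $w$ at $i$ and at $j$. Together with a basic pattern that agrees with $w$ at $i$ and $j$, they have median $w$.

By (a), it suffices to show that only one pattern is missing. Let $w$ be a missing pattern given by (a). Then $-w$ and each of its neighbors is fitted by $Z$ or by $Z'$. No neighbor of $w$ is missing either, since all patterns on three coordinates are fitted in $A_1$. So every other missing pattern is at distance $2$ from $w$.

Suppose that $w'$ is one. Choose a basic pattern $c$ that agrees with $w$ and $w'$ on the two coordinates where they agree. Then $c$ is a neighbor of both. Denote each pattern by the set of coordinates where it differs from $c$, and number the coordinates so that $w=\{4\}$ and $w'=\{3\}$. Some basic pattern contains $4$ and omits $1$, and by (b) it must be $\{2,3,4\}$. Likewise $\{1,3,4\}$ is basic.

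As $Z_{12}$ fits neither $\{3\}$ nor $\{4\}$, every pattern that it fits contains both or neither of $3,4$. By (a), the same is true of some missing pattern. That pattern is at distance $2$ from $\{4\}$ and is not basic, so it is $\{1\}$ or $\{2\}$. Say it is $\{2\}$.

Now $\{2\},\{3\},\{4\}$ are missing, and $c=\emptyset$ is a basic neighbor of each. By (b), no two-element set is basic. The vector $z_2$ fits two patterns $E$ and $E\cup\{2\}$ with $2\notin E$. Both are basic, so $E=\{1,3,4\}$. Thus $z_2$ fits $-c$, and similarly so does $z_3$. If $x\in A$ fits $c$, then $m(z_2,z_3,x)$ vanishes on $\{2,3\}$ and fits $-c$. Finally, $Z_{14}$ fits none of $\{2\},\{3\},\{4\}$, so it too fits $-c$. By (a), $c$ is missing, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{grid}]
The vectors $z_i$ and $Z_I$ settle the cases $n=0$ and $n=1$. If every set of at most $p$ coordinates vanishes on some element of $A_n$, then by Lemma~\ref{split} every set of at most $\lfloor3p/2\rfloor$ coordinates vanishes on some element of $A_{n+1}$. This settles $n=2$, and leaves only the case $n=3$, $d=6$.

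We first note that, given a pair $I$ and a pattern $u$ on two other coordinates, some element of $A_2$ vanishes on $I$ and fits $u$. Consider the patterns on $I$ fitted by those elements of $A_1$ that fit $u$. Both signs occur in each coordinate, so two of these patterns are opposite. If $x,x'$ are corresponding elements, then $m(Z_I,x,x')$ is as required.

Suppose that some $x\in A_2$ vanishes on four coordinates, say $1,2,3,4$. Choose $y\in A_2$ vanishing on $\{1,2\}$, with $x(j)y(j)\leq0$ for $j=5,6$. Then choose $y'\in A_2$ vanishing on $\{5,6\}$, with $y(j)y'(j)\leq0$ for $j=3,4$. We get $m(x,y,y')=0$.

Otherwise, Lemma~\ref{four} applies to every four coordinates. It gives $Z_{ij}(k)=Z_{il}(k)\neq0$ for distinct $i,j,k,l$. Hence there is $w\in\{-1,1\}^6$ such that every $Z_I$ equals $-w$ outside $I$. By the lemma again, no element of $A_1$ fits $w$ on four coordinates. So for each triple $T$ there is $x_T\in A_1$ that fits $w$ on $T$ and equals $-w$ elsewhere. Partition the coordinates into pairs $I_1,I_2,I_3$, indexed modulo $3$. For $I_p=\{i,j\}$, put
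\[
y_p=m\big(Z_{I_p},\,x_{I_{p+1}\cup\{i\}},\,x_{I_{p+1}\cup\{j\}}\big)\in A_2 .
\]
Then $y_p$ vanishes on $I_p$, fits $w$ on $I_{p+1}$, and fits $-w$ on $I_{p+2}$. Therefore $m(y_1,y_2,y_3)=0$.
\end{proof}

\begin{cor}
The median stabilization degree of $\R^d$ is $g(d)$ for every $d\geq1$.
\end{cor}

\begin{proof}
If $A\subseteq\R^d$ generates $z$, then the sign vectors of the differences $x-z$, for $x\in A$, satisfy the hypothesis of Proposition~\ref{grid} by Lemma~\ref{two}. Taking signs preserves medians, so $z\in A_{g(d)}$. The lower bound is Example~\ref{lower}.
\end{proof}

One more round reduces any system to a grid.

\begin{prop}\label{plusone}
If $\F$ is a system of rank at most $p_n$, then $\emptyset\in\F_{n+1}$.
\end{prop}

\begin{proof}
Take $F\in\F_n$. As $|F|\leq k_n$, some $F'\in\F_n$ avoids $F$. The incompatible pairs in $F\cup F'$ form a bipartite graph with independence number at most $p_n$. By K\H{o}nig's theorem, $F\cup F'$ can be partitioned into at most $p_n$ classes, each a single point $\{v^+\}$ or an incompatible pair $\{v^+,v^-\}$.

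Assign to each member of $\F_n$ a vector with one entry for each class: $1$ if the member contains $v^+$, $-1$ if it contains $v^-$, and $0$ otherwise. This assignment preserves medians, and the image of $\F$ satisfies the hypothesis of Proposition~\ref{grid}. So some $F''\in\F_n$ avoids $F\cup F'$, and $m(F,F',F'')=\emptyset$.
\end{proof}

\section{From set systems to the empty set}

\noindent We now come to the sharp bound.

\begin{thm}\label{main}
There is an absolute constant $d_0$ with the following property. If $X$ is a space with walls of dimension at most $d$, where $d\geq1$, then $\sigma(X)$ spans $\C(X)$ in $g(d)+1$ rounds, and in $g(d)$ rounds if $d\geq d_0$. The same bounds hold for the subalgebra generated by any subset of a median algebra of rank at most $d$. For every $d$, some finite $X$ of dimension at most $d$ needs at least $g(d)$ rounds.
\end{thm}

\noindent The plan is to fix a set $S$ of at most $k_n$ points, and to remove its points without acquiring new ones. Keeping new points out has a cost, and Lemma~\ref{avoid} leaves no room for it in the last rounds. We show that it is enough to find a pool $H\subseteq S$ on which the cost can be recovered. If some set obtained in the early rounds omits a large part of $S$, then that part is such a pool. If not, Ramsey's theorem provides one, and the cost is recovered from the rounding in $k_2=\lfloor9/2\rfloor$.

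\begin{defn}
Let $\F$ be a system on $V$, and fix finite sets $H\subseteq S\subseteq V$. A subset $R\subseteq S$ is \emph{$i$--removable} if some member of $\F_i$ is contained in $S\setminus R$. For an integer $t\geq 0$, round $i$ has \emph{reach $t$} if every $R\subseteq S$ with $|R|\leq k_i$ and $|R\setminus H|\leq t$ is $i$--removable.
\end{defn}

\begin{lem}\label{glue}
Let $R=O\sqcup P\sqcup P'$ be a subset of $S$. Suppose that $O\cup P$ and $O\cup P'$ are $i$--removable, and that some $U\in\F_i$ avoids $P\cup P'$, as happens if $|P|+|P'|\leq k_i$. Then $R$ is $(i+1)$--removable.
\end{lem}

\begin{proof}
If $F\subseteq S\setminus(O\cup P)$ and $F'\subseteq S\setminus(O\cup P')$, then $m(F,F',U)\subseteq S\setminus R$.
\end{proof}

The reach can double in each round, while $k_i$ grows only by half.

\begin{lem}\label{spread}
Suppose that round $j$ has reach $t$.

{\rm(a)} Round $j+1$ has reach $\min(2t,\,t+\lfloor k_j/2\rfloor)$.

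{\rm(b)} If $j'\geq j$ and $2^{j'-j}t\geq k_{j'}$, then every round $i\geq j'$ has reach $k_i-k_{j'}$.

{\rm(c)} If, in addition, $|H|\geq k_{j'}$ and $|S|\leq k_n$, then $\emptyset\in\F_n$.
\end{lem}

\begin{proof}
Write $q_i=\lfloor k_i/2\rfloor$.

(a) Let $|R|\leq k_{j+1}$ and $u=|R\setminus H|\leq\min(2t,t+q_j)$. Deal the points of $R$ alternately to $P$ and $P'$, starting with those outside $H$, until both sets have $q_j$ points or $R$ is exhausted. Let $O$ be the rest. Each of $O\cup P$ and $O\cup P'$ has at most $k_j$ points, of which at most $\max(\lceil u/2\rceil,u-q_j)\leq t$ lie outside $H$. Apply Lemma~\ref{glue}.

(b) Put $t_j=t$ and $t_{i+1}=\min(2t_i,t_i+q_i)$. The sequence doubles as long as $t_i<q_i$, so $t_l\geq q_l$ for some $l$ with $j\leq l\leq j'$. This inequality persists, because $2q_i\geq q_{i+1}$. Hence $k_i-t_i=k_l-t_l\leq k_{j'}$ for all $i\geq l$.

(c) We have $n\geq j'$ and $|S\setminus H|\leq k_n-k_{j'}$, so $S$ is $n$--removable by (b).
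\end{proof}

Next, we show that points outside a fixed member of $\F$ are much cheaper to avoid than arbitrary points.

\begin{lem}\label{cheap}
For every $\lambda>0$ there is $i_0\geq1$ such that the following holds for every system $\F$, every $S\in\F$ and every $i\geq i_0$. If $R\subseteq V$ and $C\subseteq V\setminus S$ satisfy $|R|\leq k_i/2$ and $|C|\leq\lambda k_i$, then some member of $\F_i$ avoids $R\cup C$.
\end{lem}

\begin{proof}
Call $(\rho,\gamma)$ \emph{admissible} if the statement holds, for some $i_0$, with the bounds $|R|\leq\rho k_i$ and $|C|\leq\gamma k_i$. For $0\leq\rho<1$, let $f(\rho)$ be the supremum of the $\gamma$ for which $(\rho,\gamma)$ is admissible. The function $f$ is nonincreasing. We have $f(\rho)\geq1-\rho>0$ by Lemma~\ref{avoid}, and $f(0)=\infty$ because $S$ avoids $C$. We show that $f$ is infinite everywhere.

First, for $0\leq a<b<1$ and $0\leq\rho<(a+2b)/3$, we have
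\begin{equation}\label{mean}
3f(\rho)\geq2f(b)+\min\big(f(a),2f(b)\big).
\end{equation}
Indeed, let $(a,\alpha)$ and $(b,\beta)$ be admissible with $\alpha\leq2\beta$, and let $\gamma<(\alpha+2\beta)/3$. Suppose that $|R|\leq\rho k_{i+1}$ and $|C|\leq\gamma k_{i+1}$, with $i$ large. Lemma~\ref{split} covers $R$ twice by sets $R_1,R_2,R_3$ of sizes at most $ak_i,bk_i,bk_i$. It also covers $C$ twice by sets $C_1,C_2,C_3$ of sizes at most $\alpha k_i,\beta k_i,\beta k_i$. The median of members of $\F_i$ avoiding the three sets $R_p\cup C_p$ avoids $R\cup C$. So $(\rho,\gamma)$ is admissible, which proves \eqref{mean}.

Suppose that $f$ is finite somewhere, and let $\rho_0=\inf\{\rho:f(\rho)<\infty\}$. Let $x\in[\rho_0,1)$ be a point where the right limit $f(x+)$ is finite. Apply \eqref{mean} with $a=\max(x-\eta,0)$, $b=x+\eta$ and $\rho=x+\eta/4$, and let $\eta\to0$. With the convention $f(0-)=\infty$, we get
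\[
f(x+)\geq\min\big(f(x-),2f(x+)\big).
\]
As $f(x+)>0$, it follows that $f(x-)=f(x+)$. Therefore $f$ is continuous on $(\rho_0,1)$, and $f(\rho_0+)=\infty$.

By continuity, \eqref{mean} gives $3f(x)\geq2f(x+\eta)+f(x-2\eta)$ for each $x\in(\rho_0,1)$ and all small $\eta>0$. This implies that $f$ is concave on $(\rho_0,1)$. For if $f$ went below one of its chords, the inequality would fail at the leftmost point where $f$ minus the chord is least. But a finite concave function on a bounded interval is bounded above, contrary to $f(\rho_0+)=\infty$.
\end{proof}

When all members of the system are close to each other, we find a pool by means of the following variant of the canonical Ramsey theorem of Erd\H{o}s and Rado \cite{ER50}.

\begin{lem}\label{ramsey}
For all $s\geq1$ and $r\geq2$ there is $N$ with the following property. Suppose that a nonempty set $D_e$ of at most $s$ points is attached to each pair $e$ in a finite set of at least $N$ points. Then there are a subset $H$ of $r$ points, a set $K$ contained in $D_e$ for all $e\subseteq H$, and pairwise disjoint sets $J_a$, $a\in H$, of at most $2s$ points each, such that for pairs $e,f\subseteq H$:
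\[
D_e\cap D_f=K\ \textrm{ if }e\cap f=\emptyset,\qquad D_e\cap D_f\subseteq K\cup J_a\ \textrm{ if }e\cap f=\{a\}.
\]
\end{lem}

\begin{proof}
Order the given set, and write $D_e=\{x_1(e),\dots,x_s(e)\}$, allowing repetitions. Ramsey's theorem, applied to triples and to quadruples, gives a subset $L$ of $3r+2$ points such that, for distinct pairs $e,f\subseteq L$, the truth of $x_p(e)=x_q(f)$ depends only on $p$, $q$ and the order type of $(e,f)$. Let $H$ consist of the points of $L$ in positions $3,6,\dots,3r$, and put $K=\bigcap_{e\subseteq H}D_e$. We claim that
\begin{equation}\label{kernel}
D_e\cap D_f\subseteq K\quad\textrm{whenever $e\subseteq H$ and $f\subseteq L$ are disjoint.}
\end{equation}
Suppose that $x_p(e)=x_q(f)$. Let $e',e''\subseteq H$ have the same smaller point, or the same larger point. There are two points of $L$ in every gap of $H$ and at both ends. So there is a pair $f'\subseteq L$ such that $(e',f')$ and $(e'',f')$ both have the order type of $(e,f)$. Then $x_p(e')=x_q(f')=x_p(e'')$. Hence $x_p$ is constant on the pairs in $H$, and \eqref{kernel} follows.

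Let $J_a$ be the set of $x\notin K$ that lie in $D_{ab}\cap D_{ab'}$ for some $b<b'$ in $H\setminus\{a\}$. Let $y$ and $z$ be the first and last points of $L$. If $b'>a$, we can replace $b'$ by $z$ without changing the order type. Otherwise we can replace $b$ by $y$. Thus $J_a\subseteq D_{ya}\cup D_{az}$, and $|J_a|\leq2s$. If $a'\neq a$, then each point of $J_{a'}$ lies in $D_e$ for some pair $e\subseteq H\setminus\{a\}$. By \eqref{kernel}, it does not lie in $J_a$.
\end{proof}

\begin{prop}\label{near}
For every $s$ there is $N$ with the following property. Let $\F$ be a system of rank at most $k_n$. Suppose that $S_0\in\F$ has at least $N$ points, and that $|T\triangle S_0|\leq s$ for all $T\in\F$. Then $\emptyset\in\F_n$.
\end{prop}

\begin{proof}
For each pair $e\subseteq S_0$ choose $T_e\in\F$ avoiding $e$, and apply Lemma~\ref{ramsey} to the sets $D_e=T_e\triangle S_0$. Delete from $H$ the points of $K$, of which there are at most $s$. By the choice of $N$, we may assume that $|H|$ exceeds any prescribed function of $s$.

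Put $S=S_0\triangle K$, so that $H\subseteq S$. Removability and reach will refer to these two sets. For $e\subseteq H$ we have $T_e\triangle S=D_e\setminus K$. Hence $S$ is the median of the sets $T_e$ for three disjoint pairs $e\subseteq H$. In particular $S\in\F_1$ and $|S|\leq k_n$.

For $R\subseteq H$, put $J(R)=\bigcup_{a\in R}(J_a\setminus S)$. For distinct $a,b,c\in H$, the set
\[
T_{abc}=m(T_{ab},T_{ac},T_{bc})\in\F_1
\]
avoids $a,b,c$ and is contained in $S\cup J(\{a,b,c\})$. Fix $j\geq2$, depending only on $s$, with $k_{j-1}>2s$ and $2^{j-2}\geq2sk_j$. We assume that $|H|>k_j$.

\medskip
\emph{Step 1: every round $i\geq j$ has reach $0$.} We prove the following for $2\leq i\leq j$:
\begin{quote}
if $R\subseteq H$ has $k_i$ points and $C\subseteq J(R)$ has at most $2^{i-2}$ points, then some member of $\F_i$ is contained in $S\cup J(R)$ and avoids $R\cup C$.
\end{quote}
For $i=2$, write $R=\{a,b,u,v\}$ with $C\subseteq J_a$. Choose $U\in\F_1$ avoiding $\{a,b\}\cup C$, which has at most three points. Since $T_{buv}$ also avoids $C$, the set $m(U,T_{auv},T_{buv})$ avoids $R\cup C$. It is contained in $T_{auv}\cup T_{buv}$, hence in $S\cup J(R)$.

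Now let $|R|=k_{i+1}$ and $|C|\leq2^{i-1}$. Cover $R$ exactly twice by sets $R_1,R_2,R_3$ of sizes $k_i$, $k_i$ and $2\lfloor k_i/2\rfloor$. If $k_i$ is odd, add a point of $H\setminus R$ to $R_3$. Each point of $C$ lies in $J(R_p)$ for exactly two indices $p$. Assign it to one of the two, in such a way that the set $C_p$ of points assigned to $p$ has size at most $2^{i-2}$. This can be done one point at a time, since at most one index is full while points remain. Take the sets $F_p\in\F_i$ given by induction for $(R_p,C_p)$. A point outside $S\cup J(R)$ can lie only in $F_3$, and each point of $R\cup C$ is avoided by two of the $F_p$. So $m(F_1,F_2,F_3)$ is as required.

For $i=j$ we may take $C=J(R)$, which shows that $R$ is $j$--removable. Thus round $j$ has reach $0$, and so do all later rounds by Lemma~\ref{spread}(a).

\medskip
\emph{Step 2: some round $j_1$, depending only on $s$, has reach $1$.} Put $a_j=1$ and $a_{i+1}=k_i+\lfloor a_i/2\rfloor$, so that $1\leq a_i\leq k_i$. We claim that, for $i\geq j$, every $R\subseteq S$ with $|R|\leq a_i$ and $|R\setminus H|\leq1$ is $i$--removable.

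Given $v\in S$, choose $T\in\F$ avoiding $v$. As $|T\setminus S|\leq2s$, some $U\in\F_{j-1}$ avoids $v$ and $T\setminus S$. Then $m(S,T,U)\subseteq S\setminus\{v\}$, which proves the claim for $i=j$. For the inductive step, write a set $R$ of at most $a_{i+1}$ points as $O\sqcup P\sqcup P'$, where $R\setminus H\subseteq P$ and
\[
|O|\leq\lfloor a_i/2\rfloor,\qquad|P|\leq\lceil a_i/2\rceil,\qquad|P'|\leq k_i-\lceil a_i/2\rceil .
\]
Then $O\cup P$ is $i$--removable by induction, and $O\cup P'$ by Step 1. Lemma~\ref{glue} gives the claim.

The deficit $\epsilon_i=k_i-a_i$ satisfies $\epsilon_{i+1}=\lceil\epsilon_i/2\rceil$ if $k_i$ is even, and $\epsilon_{i+1}=\lfloor\epsilon_i/2\rfloor$ if $k_i$ is odd. Infinitely many $k_i$ are odd, because the $2$--adic valuation drops after each even term. So $\epsilon_{j_1}=0$ for some $j_1$, as desired.

\medskip
Finally, choose $j_2\geq j_1$ with $2^{j_2-j_1}\geq k_{j_2}$. It depends only on $s$, so we may assume that $|H|\geq k_{j_2}$. Lemma~\ref{spread}(c) gives $\emptyset\in\F_n$.
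\end{proof}

\begin{prop}\label{sharp}
For all sufficiently large $n$, every system $\F$ of rank at most $k_n$ has $\emptyset\in\F_n$.
\end{prop}

\begin{proof}
Let $i_0$ be given by Lemma~\ref{cheap} for $\lambda=2(3/2)^{24}$. Fix $S\in\F$, and let $i\geq i_0$ be least such that
\[
|T\setminus S|\leq\lambda k_i\quad\textrm{for all }T\in\F_i .
\]
Such an $i$ exists, since always $|T|\leq k_n$.

Let $R\subseteq S$ have at most $k_i/2$ points. Choose $T\in\F_i$ avoiding $R$. By Lemma~\ref{cheap}, some $U\in\F_i$ avoids $R\cup(T\setminus S)$, and then $m(S,T,U)\subseteq S\setminus R$. Thus, with respect to the empty pool, round $i+1$ has reach $t=\lfloor k_i/2\rfloor$. We have $2^5t\geq8k_{i+1}\geq k_{i+6}$. Put $\delta=k_{i+6}$. By Lemma~\ref{spread}(b),
\begin{equation}\label{almost}
\textrm{for }j\geq i+6,\textrm{ every subset of $S$ with at most $k_j-\delta$ points is $j$--removable.}
\end{equation}

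\emph{Case 1: $|S|\leq k_n-\delta$.} Then $n\geq i+6$, and $S$ is $n$--removable by \eqref{almost}.

\medskip
\emph{Case 2: some $T\in\F_i$ has $|S\setminus T|\geq k_{i+23}$.} Take the pool $H=S\setminus T$. Put $j=i+12$, so that $k_{j-1}\geq(4/3)^5\delta\geq4\delta$. We claim that round $j+1$ has reach $\delta$.

Let $R\subseteq S$ satisfy $|R|\leq k_{j+1}$ and $|R\setminus H|\leq\delta$. Deal the points of $R\cap H$ alternately to $P$ and $P'$, until both sets have $k_{j-1}$ points or $R\cap H$ is exhausted. Let $O$ be the rest of $R$. Each of $O\cup P$ and $O\cup P'$ has at most
\[
\max(k_{j+1}-k_{j-1},\ k_{j-1}+\delta)\leq k_j-\delta
\]
points. Here we used $k_{j+1}-k_j\leq\frac34k_{j-1}\leq k_{j-1}-\delta$ and $k_j-k_{j-1}\geq2\delta$. So both sets are $j$--removable by \eqref{almost}. Choose $Y,Y'\in\F_{j-1}$ avoiding $P,P'$ respectively. As $T$ avoids $H$, the set $m(T,Y,Y')\in\F_j$ avoids $P\cup P'$. The claim follows from Lemma~\ref{glue}.

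Since $2^{10}\delta\geq(3/2)^{17}\delta\geq k_{i+23}$, Lemma~\ref{spread}(c) applies to round $i+13$ with $j'=i+23$. It gives $\emptyset\in\F_n$.

\medskip
\emph{Case 3: neither of the above holds.} Then every $T\in\F_i$ satisfies
\[
|T\setminus S|=|T|-|S|+|S\setminus T|<\delta+k_{i+23}\leq2k_{i+23}\leq\lambda k_{i-1}.
\]
As $\F_{i-1}\subseteq\F_i$, the minimality of $i$ forces $i=i_0$. So $|T\triangle S|\leq3k_{i_0+23}$ for all $T\in\F$, and this bound is an absolute constant. Moreover $|S|>k_n-k_{i_0+6}$. For $n$ larger than an absolute constant, Proposition~\ref{near} gives $\emptyset\in\F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=g(d)$. Then $d\leq p_n\leq k_n$, and $n$ tends to infinity with $d$. The upper bounds follow from Propositions~\ref{plusone} and~\ref{sharp}, by Proposition~\ref{translate}. For the lower bound, there is nothing to prove if $d=1$. For $d\geq2$ take the set $A$ of Example~\ref{lower}, with the walls restricted from the subalgebra that it generates.
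\end{proof}

A set that is almost closed under medians is known to lie at finite Hausdorff distance from the subalgebra it generates \cite[\S4]{Fio24}. The theorem makes this distance polynomial in the dimension.

\begin{cor}
Let $X$ have dimension at most $d$, and suppose that the median of any three points of $\sigma(X)$ lies within distance $L$ of $\sigma(X)$. Then every vertex of $\C(X)$ lies within distance $\frac12(3^{g(d)+1}-1)L=O(d^{2.71}L)$ of $\sigma(X)$.
\end{cor}

\begin{proof}
The median is $1$--Lipschitz in each variable. So if $\sigma(X)_n$ lies within distance $r$ of $\sigma(X)$, then $\sigma(X)_{n+1}$ lies within distance $3r+L$.
\end{proof}

\begin{ex}
The extra round is needed in dimensions one and two. The three leaves of a tripod need one round to produce the center, while $g(1)=0$. Next, regard the five edges of a pentagon as subsets of its vertex set. They generate the five singletons and the empty set, so the cubulation consists of five squares around a vertex. No three edges of a pentagon are pairwise disjoint. Hence the central vertex needs two rounds, while $g(2)=1$.
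\end{ex}

\end{document}
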